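\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Bi-Lipschitz images of $BV$- and $W^{1,1}$-extension domains]{Bi-Lipschitz images of\\ $BV$- and $W^{1,1}$-extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classes of $BV$- and $W^{1,1}$-extension domains in $\R^n$ are bi-Lipschitz invariant if and only if $n\le 2$. This answers a question of Haj\l{}asz, Koskela and Tuominen. For $n\ge3$ the invariance fails even for topological balls and bi-Lipschitz constants arbitrarily close to one. In the plane it holds for all domains, bounded or not.
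\end{abstract}

\maketitle

\section{Introduction}

Given a domain $\Omega\subset\R^n$ and $1\le p\le\infty$, the Sobolev space $W^{1,p}(\Omega)$ consists of the functions $u\in L^p(\Omega)$ whose distributional gradient is in $L^p$, with the norm
\[
\|u\|_{W^{1,p}(\Omega)}:=\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)}.
\]
The domain is a $W^{1,p}$-extension domain if there are a constant $C$ and an operator $T\colon W^{1,p}(\Omega)\to W^{1,p}(\R^n)$, not necessarily linear, such that
\[
Tu|_\Omega=u\quad\text{and}\quad \|Tu\|_{W^{1,p}(\R^n)}\le C\|u\|_{W^{1,p}(\Omega)}
\]
for all $u$. Lipschitz domains \cite{Stein} and, more generally, $(\epsilon,\delta)$-domains \cite{Jones81} have this property for every $p$. A geometric description of the bounded simply connected planar $W^{1,1}$-extension domains is given in \cite{KRZ}.

Two domains $\Omega,\Omega'\subset\R^n$ are bi-Lipschitz equivalent if for some $L\ge1$ there is an $L$-bi-Lipschitz map $f\colon\Omega\to\Omega'$, by which we mean a bijection with
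\[
L^{-1}|x-y|\le|f(x)-f(y)|\le L|x-y|\qquad\text{for all }x,y\in\Omega.
\]
Such a map need not extend to a bi-Lipschitz map of $\R^n$, so there is no evident way to transport extensions with it. Nevertheless, Haj\l{}asz, Koskela and Tuominen \cite[Theorem 8]{HKT} obtained the following result from an intrinsic characterization of extension domains.

\begin{theorem}\label{thm:HKT}
Let $1<p\le\infty$. A domain that is bi-Lipschitz equivalent to a $W^{1,p}$-extension domain is itself a $W^{1,p}$-extension domain.
\end{theorem}

Their argument needs the $L^p$-boundedness of the maximal operator, and they asked about the endpoint.

\begin{question}\label{q:HKT}
Does the conclusion of Theorem \ref{thm:HKT} hold when $p=1$?
\end{question}

The question has a natural companion for the space $BV(\Omega)$ of integrable functions whose distributional gradient is a finite measure. We write $\|Du\|$ for the total variation measure, $\|u\|_{BV(\Omega)}:=\|u\|_{L^1(\Omega)}+\|Du\|(\Omega)$ for the norm, and $P(E):=\|D\chi_E\|(\R^n)$ for the perimeter of a set $E\subset\R^n$. Standard facts about these notions can be found in \cite{AFP}. The $BV$-extension domains are defined as above, with $BV$ in place of $W^{1,p}$. They include all $W^{1,1}$-extension domains \cite{KMS}.

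Koskela, Miranda and Shanmugalingam \cite[Corollary 1.3]{KMS} proved the invariance of both classes among bounded simply connected planar domains. Garc\'ia-Bravo, Rajala and Zhu \cite{GBRZ} extended this to all bounded planar domains and discussed possible routes to higher dimensions. To our knowledge, the cases of higher dimensions and of unbounded planar domains have remained open. We settle both. Our first result says that the answer is negative in every dimension $n\ge3$.

\begin{theorem}\label{thm:example}
For every $n\ge3$ and $L>1$ there are bounded domains $\Omega,\Omega'\subset\R^n$ and an $L$-bi-Lipschitz map $f\colon\Omega\to\Omega'$ with the following properties.
\begin{enumerate}
\item There is a bounded linear extension operator $W^{1,1}(\Omega)\to W^{1,1}(\R^n)$. In particular, $\Omega$ is a $W^{1,1}$- and a $BV$-extension domain.
\item Some $u\in W^{1,\infty}(\Omega')$ has no extension in $BV(\R^n)$. In particular, $\Omega'$ is neither a $W^{1,1}$- nor a $BV$-extension domain.
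\item Each of $\Omega$ and $\Omega'$ is the image of a ball under a homeomorphism of $\R^n$, and has locally Lipschitz boundary away from one point.
\end{enumerate}
\end{theorem}

The domain $\Omega$ is built in Section \ref{sec:example} from pairs of thickened trees that approach a hyperplane from opposite sides. The map $f$ folds the lower tree into the gaps of the upper one. Before the folding, the hyperplane separates the two trees. After it, separating them costs a fixed amount of area in each generation.

In the plane there is no room to interlace two such trees, and the invariance holds without any restriction on the domain.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be a $BV$-extension domain, bounded or not, and let $f\colon\Omega\to\Omega'\subset\R^2$ be $L$-bi-Lipschitz. Then $\Omega'$ is a $BV$-extension domain, with an extension constant depending only on $L$ and on the extension constant of $\Omega$.
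\end{theorem}

As in \cite{GBRZ}, we reduce the problem to transporting one Jordan domain at a time. The proofs in \cite{KMS,GBRZ} rest on V\"ais\"al\"a's results \cite{V} on the bounded turning and quasiconvexity of complementary components. This route is not available for unbounded domains, where the extension property restricts only the small scales and the complementary components need not be quasiconvex. In Section \ref{sec:plane} we use instead a decomposition theorem of Jones \cite{Jones90}, and we establish bounded turning for shortest separating curves.

To pass from $BV$ to $W^{1,1}$ we prove the following criterion in Section \ref{sec:density}.

\begin{theorem}\label{thm:density}
A domain $\Omega\subset\R^n$, $n\ge2$, is a $W^{1,1}$-extension domain if and only if it is a $BV$-extension domain and the restrictions of compactly supported Lipschitz functions on $\R^n$ are dense in $W^{1,1}(\Omega)$.
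\end{theorem}

Earlier characterizations, in terms of extensions whose variation does not charge $\partial\Omega$, are due to Garc\'ia-Bravo and Rajala \cite{GBR21} and to Caputo, Koivu and Rajala \cite{CKR}. Planar situations in which $BV$-extension implies $W^{1,1}$-extension were found in \cite{CKLR,GBR26}.

The advantage of the density condition is that it is clearly bi-Lipschitz invariant. Indeed, composition with $f^{-1}$ is an isomorphism of $W^{1,1}(\Omega)$ onto $W^{1,1}(\Omega')$ which preserves Lipschitz functions with bounded support, and these extend to compactly supported Lipschitz functions on $\R^n$. Theorems \ref{thm:plane} and \ref{thm:density} therefore give the invariance of planar $W^{1,1}$-extension domains. Since every interval in $\R$ is an extension domain, we arrive at a complete answer to Question \ref{q:HKT}.

\begin{corollary}
The class of $W^{1,1}$-extension domains in $\R^n$ is invariant under bi-Lipschitz maps if and only if $n\le2$. The same is true for the class of $BV$-extension domains.
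\end{corollary}

By Theorem \ref{thm:example}, the answer for $n\ge3$ remains negative if extension operators are required to be linear. Our planar construction is nonlinear, and we make no claim about linear operators in the plane.

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Throughout this section $n\ge3$. By a \emph{tree} we mean a bounded union $\T\subset\R^n$ of countably many closed segments, the edges, which meet only at common endpoints and form a combinatorial tree. The length of an edge $e$ is denoted by $|e|$. We call $\T$ \emph{uniform} if for some $\kappa\in(0,1)$ the following hold.
\begin{enumerate}
\item[(T1)] Disjoint edges satisfy $\dist(e,e')\ge\kappa\max\{|e|,|e'|\}$.
\item[(T2)] Adjacent edges satisfy $|e'|\ge\kappa|e|$ and form an angle of at least $\kappa$.
\item[(T3)] The edges at any one vertex lie in a two-dimensional plane.
\end{enumerate}

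We thicken a uniform tree as follows. For a vertex $v$, let $r(v)$ be the length of the shortest edge at $v$. Extend $r$ affinely to each edge $e$, so that $\kappa|e|\le r\le|e|$ on $e$. Given $\theta>0$, set
\[
B_c:=B(c,\theta r(c)),\qquad C_e:=\bigcup_{c\in e}B_c,\qquad U_v:=\bigcup_{e\ni v}C_e,\qquad \Omega_\theta(\T):=\bigcup_eC_e .
\]
The \emph{tube} $C_e$ is convex and rotationally symmetric about $e$, and $U_v$ is star-shaped with respect to the ball $B_v$. We always take $\theta$ small in terms of $\kappa$. Then tubes of disjoint edges $e,e'$ are at distance at least $\frac\kappa2\max\{|e|,|e'|\}$, and tubes of adjacent edges meet only near the common vertex. In particular, the tubes have bounded overlap.

The first lemma extends maps from a tree to its thickening.

\begin{lemma}\label{lem:thicken}
Let $\T$ be a uniform tree and let $\Phi\colon\T\to\T'\subset\R^n$ be an $L_0$-bi-Lipschitz map that is an isometry on the union of the edges at each vertex. Then $\T'$ is a uniform tree. If $L>L_0$ and $\theta$ is small enough, there is an $L$-bi-Lipschitz map $f\colon\Omega_\theta(\T)\to\Omega_\theta(\T')$.
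\end{lemma}

\begin{proof}
The first claim is clear. In this proof $C$ depends only on $n$ and $\kappa$. For each vertex $v$ choose an isometry $A_v$ of $\R^n$ that agrees with $\Phi$ on the edges at $v$. These edges lie in a hyperplane by (T3), so we may take $A_v$ to be orientation-preserving.

Let $e=[v,w]$ be an edge and let $\ell_e$ be the line containing it. Then $A_v^{-1}A_w$ is a rotation fixing $\ell_e$ pointwise. Since $SO(n-1)$ is a compact connected manifold, there are isometries $A_e(s)$, $s\in\R$, all agreeing with $\Phi$ on $e$, such that $A_e(s)=A_v$ for $s\le1/3$, $A_e(s)=A_w$ for $s\ge2/3$, and
\[
|A_e(s)x-A_e(s')x|\le C|s-s'|\dist(x,\ell_e).
\]
For $x\in C_e$ define
\[
f(x):=A_e\left(\frac{(x-v)\cdot(w-v)}{|e|^2}\right)x.
\]
By rotational symmetry, this formula maps $C_e$ onto $C_{\Phi(e)}$. Moreover, $|f(x)-\Phi(c)|=|x-c|$ for all $c\in e$.

Take $x\in B_c$ and $x'\in B_{c'}$, where $c\in e$, $c'\in e'$ and $|e|\ge|e'|$. If $e=e'$, then $|f(x)-f(x')|$ differs from $|x-x'|$ by at most $C\theta|x-x'|$. If $|c-c'|\ge\sqrt\theta|e|$, then $|x-x'|$ and $|f(x)-f(x')|$ differ from $|c-c'|$ and $|\Phi(c)-\Phi(c')|$, respectively, by at most $2\sqrt\theta|c-c'|$. In the remaining case, $e$ and $e'$ share a vertex $v$ by (T1), and $x,x'\in B(v,C\sqrt\theta|e'|)$ by (T2). Hence $f(x)=A_vx$ and $f(x')=A_vx'$.

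The last case, with $x=x'$, shows that $f$ is well defined. The three cases together show that $f$ is $L$-bi-Lipschitz for small $\theta$.
\end{proof}

Next we give a sufficient condition for extendability. Fix a vertex of $\T$ as the root. An edge $e'\ne e$ lies \emph{beyond} $e$ if the path from the root to $e'$ contains $e$. Let $\Omega_e^+$ be the union of the tubes of the edges beyond $e$, and let $\Omega_e^-$ be the union of the tubes of all other edges $e'\neq e$. From now on, the constants implicit in $\lesssim$ and $\gtrsim$ may depend on the tree and on $\theta$, but not on the individual edge, vertex or function.

\begin{lemma}\label{lem:extend}
Let $\T$ be a rooted uniform tree and let $\Omega=\Omega_\theta(\T)$. Suppose that $\mathcal C$ is a set of edges such that
\begin{enumerate}
\item deleting the edges in $\mathcal C$ splits the vertices into connected clusters of uniformly bounded cardinality;
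\item for each $e\in\mathcal C$ there is an open rectangular box $V_e$ with $\diam V_e\lesssim|e|$, $\overline{\Omega_e^+}\subset V_e$ and $\Omega_e^-\cap V_e=\emptyset$.
\end{enumerate}
Then there is a bounded linear extension operator $T\colon W^{1,1}(\Omega)\to W^{1,1}(\R^n)$.
\end{lemma}

\begin{proof}
For $e\in\mathcal C$ let $\psi_e:=\min\{1,\dist(\cdot,\R^n\setminus V_e)/\epsilon_e\}$, where $\epsilon_e>0$ is so small that $\psi_e=1$ on $\Omega_e^+$. Then $\psi_e=0$ on $\Omega_e^-$ and, regardless of the size of $\epsilon_e$,
\begin{equation}\label{eq:psi}
\|\psi_e\|_{W^{1,1}(\R^n)}\le|V_e|+\HH^{n-1}(\partial V_e)\lesssim|e|^{n-1}.
\end{equation}

Let $u\in W^{1,1}(\Omega)$. For a cluster $Z$, let $u_Z$ be the mean value of $u$ over $W_Z:=\bigcup_{v\in Z}U_v$. This set is a union of boundedly many convex tubes of comparable size, linked through the balls $B_v$. Thus the Poincar\'e inequality gives
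\begin{equation}\label{eq:poincare}
\|u-u_Z\|_{L^1(W_Z)}\lesssim r(v)\|\nabla u\|_{L^1(W_Z)}\qquad\text{for }v\in Z.
\end{equation}
Each $e\in\mathcal C$ joins two clusters $Z^-(e)$ and $Z^+(e)$, of which the first is closer to the root. Since $C_e\subset W_{Z^-(e)}\cap W_{Z^+(e)}$ and the sets $W_Z$ have bounded overlap, \eqref{eq:poincare} yields
\begin{equation}\label{eq:jumps}
\sum_{e\in\mathcal C}|e|^{n-1}|u_{Z^+(e)}-u_{Z^-(e)}|\lesssim\|\nabla u\|_{L^1(\Omega)}.
\end{equation}
Let $Z_0$ be the cluster of the root, fix $\psi_0\in C_0^\infty(\R^n)$ with $\psi_0=1$ on $\Omega$, and put
\[
g:=u_{Z_0}\psi_0+\sum_{e\in\mathcal C}\big(u_{Z^+(e)}-u_{Z^-(e)}\big)\psi_e.
\]
By \eqref{eq:psi} and \eqref{eq:jumps}, $\|g\|_{W^{1,1}(\R^n)}\lesssim\|u\|_{W^{1,1}(\Omega)}$. On $\Omega$ the sum telescopes. On the tube of an edge inside a cluster $Z$ we have $g=u_Z$, and on the tube of $e\in\mathcal C$ the values of $g$ lie between $u_{Z^-(e)}$ and $u_{Z^+(e)}$. Consequently, by \eqref{eq:poincare},
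\begin{equation}\label{eq:hardy}
\sum_v\Big(r(v)^{-1}\|u-g\|_{L^1(U_v)}+\|\nabla(u-g)\|_{L^1(U_v)}\Big)\lesssim\|u\|_{W^{1,1}(\Omega)}.
\end{equation}

It remains to extend $u-g$, which can be done locally. Let $H_v$ be the union of the balls $B_c$ with $c$ in the closed half-edges issuing from $v$. These sets cover $\Omega$. By (T1) and (T2) there is $c_1>0$ such that $\dist(H_v,C_e)\ge3c_1\max\{r(v),|e|\}$ whenever $v\notin e$. Set
\[
\eta_v:=\max\left\{0,1-\frac{\dist(\cdot,H_v)}{c_1r(v)}\right\},\qquad \zeta_v:=\frac{\eta_v}{\max\{1,\sum_w\eta_w\}}.
\]
The supports of $\eta_v$ and $\eta_w$ meet only if $v$ and $w$ are equal or adjacent. Therefore $\zeta_v$ is Lipschitz with $|\nabla\zeta_v|\lesssim1/r(v)$. Also $\zeta_v=0$ on $\Omega\setminus U_v$, and $\sum_v\zeta_v=1$ on $\Omega$.

Since $U_v$ is star-shaped with respect to $B_v$ and $\diam U_v\lesssim r(v)$, it is the image of a ball under a radial bi-Lipschitz map of $\R^n$ with a uniform constant. Hence there are linear extension operators $T_v\colon W^{1,1}(U_v)\to W^{1,1}(\R^n)$ that are uniformly bounded for the scaled norms $r(v)^{-1}\|\cdot\|_{L^1}+\|\nabla\cdot\|_{L^1}$. By \eqref{eq:hardy},
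\[
Tu:=g+\sum_v\zeta_v\,T_v\big((u-g)|_{U_v}\big)
\]
is a bounded linear extension operator.
\end{proof}

We can now construct the example.

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{Step 1: the tree.} Write points of $\R^n$ as $(y,t)\in\R^{n-1}\times\R$ and call $t$ the height. Fix an integer $M>4$ with $L_0:=(1-4/M)^{-1/2}<L$. Let $Q_0:=(2,3)^{n-1}$. For $k\ge0$, let $\mathcal D_k$ be the family of open cubes $Q$ of side length $\ell(Q)=M^{-2k}$ obtained by subdividing $Q_0$. Denote by $\phi_Q$ the homothety with positive ratio that maps $Q_0$ onto $Q$.

Choose $a_1,a_2\in Q_0$ so that $a_1$ has a smaller first coordinate than $a_2$, and so that all the points listed in the two sets
\[
X_j:=\{a_j\}\cup\{\phi_Q(a_j):Q\in\mathcal D_1\},\qquad j=1,2,
\]
are distinct. Because $n-1\ge2$, there are simple polygonal arcs $G_1,G_2\subset Q_0$ with
\begin{equation}\label{eq:avoid}
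X_j\subset G_j\qquad\text{and}\qquad G_1\cap X_2=G_2\cap X_1=\emptyset,
\end{equation}
such that no point of $X_j$ is a corner of $G_j$. The two arcs are allowed to cross. Let $b_1:=(2,0,\dots,0)$ and $b_2:=(3,0,\dots,0)$ in $\R^{n-1}$. The segments $S_j:=[b_j,a_j]$ are disjoint.

Let $\delta\in(0,M^{-2})$ be a number to be fixed in Step 2, and put $h_1:=\delta$, $h_2:=\delta/M$. For $N\ge1$ and $j=1,2$, let $\T_{j,N}$ be the finite tree formed by
\begin{itemize}
\item the horizontal arcs $\phi_Q(G_j)\times\{h_j\ell(Q)\}$ and the vertical edges
\[
e_{j,Q}:=\{\phi_Q(a_j)\}\times[h_j\ell(Q),M^2h_j\ell(Q)],
\]
for all $Q\in\mathcal D_k$ with $0\le k\le4^{nN}$; we say that these lie \emph{over} $Q$;
\item the \emph{stem}, consisting of the edges $S_j\times\{M^2h_j\}$ and $\{b_j\}\times[0,M^2h_j]$.
\end{itemize}
The vertices are the endpoints of the vertical edges and the corners and endpoints of the arcs. The edge $e_{j,Q}$ joins the arc over $Q$ to the arc over the parent of $Q$, or to the stem if $Q=Q_0$. With $\sigma(y,t):=(y,-t)$, define
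\[
\T:=\{(s,0,\dots,0):0<s\le3/4\}\ \cup\ \bigcup_{N\ge1}4^{-N}\big(\T_{1,N}\cup\sigma(\T_{2,N})\big).
\]
We call the first set the \emph{trunk}, and the $N$th set in the union the $N$th \emph{block}. The vertices on the trunk are the points $4^{-N}(b_j,0)$, and the root is $4^{-1}(b_2,0)$.

Let us check that $\T$ is uniform. Edges over $Q$ in the $N$th block have length comparable to $4^{-N}\ell(Q)$. The stem edges of this block and the adjoining trunk edges have length comparable to $4^{-N}$. Conditions (T2) and (T3) follow from the construction.

For (T1), suppose first that $e'$ is much shorter than $e$. If $e$ lies over a cube or is a horizontal stem edge, then $|t|\gtrsim|e|$ on $e$, whereas $|t|\lesssim|e'|$ on $e'$. Otherwise $e$ has distance $\gtrsim|e|$ from the origin and from all the columns $4^{-N}Q_0\times\R$, whereas $e'$ lies in such a column or within distance $\lesssim|e'|$ of the origin. In both cases $\dist(e,e')\gtrsim|e|$. Finally, the pairs of disjoint edges with comparable lengths and $\dist(e,e')\le|e|$ fall into finitely many similarity classes. This proves (T1).

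\medskip
\emph{Step 2: the folding.} We show that $\Phi(y,t):=(y,|t|)$ is $L_0$-bi-Lipschitz on $\T$ if $\delta$ is small. Only pairs $x=(y,t)$ and $x'=(y',-t')$ with $t,t'>0$ need to be considered. For them,
\[
|\Phi(x)-\Phi(x')|^2=|x-x'|^2-4tt',
\]
so it suffices to prove that $tt'\le|x-x'|^2/M$. If $t/t'\notin(1/M,M)$, this follows from $tt'\le(t+t')^2/M$. We claim that
\begin{equation}\label{eq:apart}
|y-y'|\ge c_0t/\delta\qquad\text{if }t/t'\in(1/M,M),
\end{equation}
where $c_0>0$ does not depend on $\delta$. Given \eqref{eq:apart}, any $\delta\le c_0/M$ will do, since then $tt'\le Mt^2\le|y-y'|^2/M$.

If $x$ is in the $N$th block and $x'$ is in another one, then $|y-y'|\ge4^{-N}\ge t/(M^2\delta)$. If they are in the same block, we may rescale and assume that $(y,t)\in\T_{1,N}$ and $(y',t')\in\T_{2,N}$. When one of these points is on a vertical stem edge, \eqref{eq:apart} holds because $t\le M^2\delta$ and $b_j$ has positive distance from $Q_0\cup S_{3-j}$.

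For the remaining case, refer to the height $\delta M^{-m}$ as level $m$. The horizontal parts of $\T_{1,N}$ are at even levels and those of $\T_{2,N}$ are at odd levels. So the two points cannot both be on horizontal parts, and one of them lies on an edge $e_{j,Q}$ with $Q\in\mathcal D_k$. This edge runs between the levels $m-1$ and $m+1$, where $m=2k+j-2$. The other point is then strictly between the levels $m-2$ and $m+2$. Hence it belongs to the horizontal part of the other tree at level $m$, or to a vertical edge attached to that part. Its projection to $\R^{n-1}$ therefore lies in
\[
S_2\ \ (j=1,\ k=0),\qquad \bigcup_{Q'\in\mathcal D_{k-1}}\phi_{Q'}(G_2)\ \ (j=1,\ k\ge1),\qquad \bigcup_{Q'\in\mathcal D_k}\phi_{Q'}(G_1)\ \ (j=2).
\]
By \eqref{eq:avoid} and $a_1\notin S_2$, the relevant set has distance at least $c\,\ell(Q)$ from $\phi_Q(a_j)$, where $c>0$ is independent of $Q$ and $\delta$. As $t\le M^3\delta\ell(Q)$, this proves \eqref{eq:apart}.

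Fix $\delta$. The edges at any vertex of $\T$ lie in one of the half-spaces $\{t\ge0\}$ and $\{t\le0\}$, so $\Phi$ is an isometry on their union. For small $\theta$, Lemma \ref{lem:thicken} gives an $L$-bi-Lipschitz map
\[
f\colon\Omega:=\Omega_\theta(\T)\to\Omega':=\Omega_\theta(\Phi(\T)).
\]

We also take $\theta$ so small that the following hold, when the scaling by $4^{-N}$ and the reflection are undone. The closed tubes of the arc over $Q$ in $\T_{j,N}$ lie in $Q\times(\frac12h_j\ell(Q),2h_j\ell(Q))$. The closed tube of $e_{j,Q}$ lies in $Q\times(\frac12h_j\ell(Q),2M^2h_j\ell(Q))$. The tube of the horizontal stem edge lies above the height $\frac12M^2h_j$. The tubes of the vertical stem edges, of the trunk, and of the other blocks miss $Q_0\times\R$.

\medskip
\emph{Step 3: proof of (1).} Let $\mathcal C$ consist of the copies in $\T$ of all the edges $e_{j,Q}$, together with the trunk edges that join consecutive blocks. Each cluster is the vertex set either of one horizontal arc, or of two stems and the trunk edge between them.

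For the copy of $e_{j,Q}$ in the $N$th block, let $V_e$ be the box
\[
4^{-N}\big(Q\times(0,3h_j\ell(Q))\big),
\]
reflected by $\sigma$ if $j=2$. By the choice of $\theta$, it contains the closed tubes of the finitely many edges beyond $e$, and it misses $\Omega_e^-$. Here we use the fact that the two trees of a block are on opposite sides of $\{t=0\}$. For the trunk edge joining the blocks $N-1$ and $N$, the box $V_e:=4^{-N}(-5,5)^n$ has the same properties when $\theta$ is small. Now Lemma \ref{lem:extend} gives (1).

\medskip
\emph{Step 4: proof of (2).} The $N$th block of $\Phi(\T)$ is $4^{-N}(\T_{1,N}\cup\T_{2,N})$. For each $N$, let $u=4^{-N}$ on the tubes of the edges beyond $4^{-N}e_{2,Q_0}$. On the tube of this edge itself, let $u$ be the continuous function of the height that decreases affinely from $4^{-N}$ to $0$ along the middle third of the edge and is constant below and above it. Let $u=0$ on the rest of $\Omega'$. Then $u\in W^{1,\infty}(\Omega')$.

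Suppose that $\tilde u\in BV(\R^n)$ extends $u$. Since $M>4$, the boxes
\[
R_{N,Q}:=4^{-N}\Big(Q\times\big(\tfrac12h_2\ell(Q),2h_1\ell(Q)\big)\Big),\qquad N\ge1,\quad Q\in\mathcal D_k,\quad 0\le k\le4^{nN},
\]
are pairwise disjoint. They are all similar to each other. The box $R_{N,Q}$ contains the balls $B_v$ at the lower endpoints of $4^{-N}e_{1,Q}$ and $4^{-N}e_{2,Q}$. These balls have radii comparable to $\diam R_{N,Q}$, and $u$ equals $0$ on the first and $4^{-N}$ on the second. The Poincar\'e inequality in $R_{N,Q}$ gives
\[
\|D\tilde u\|(R_{N,Q})\gtrsim4^{-N}\big(4^{-N}\ell(Q)\big)^{n-1}=4^{-nN}\ell(Q)^{n-1}.
\]
Since $\sum_{Q\in\mathcal D_k}\ell(Q)^{n-1}=1$ for every $k$, we reach the contradiction
\[
\|D\tilde u\|(\R^n)\gtrsim\sum_{N\ge1}\sum_{k=0}^{4^{nN}}4^{-nN}=\infty.
\]

\medskip
\emph{Step 5: proof of (3).} The argument is the same for both domains. Near any boundary point other than the origin, the domain coincides with one of the Lipschitz domains $U_v$.

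The union of the tubes of the trunk has the form $\{0<x_1<a,\ |(x_2,\dots,x_n)|<\varrho(x_1)\}$, where $\varrho$ is positive, continuous, and tends to zero at $0$ and at $a$. It is thus the image of a ball under a homeomorphism of $\R^n$. Now add the finitely many edges of a block one at a time, each new edge $e$ being attached at a vertex $v$ that is already present. The unions of the tubes at $v$ before and after the addition are star-shaped with respect to $B_v$, so they have continuous radial functions $\rho\le\rho'$. A radial homeomorphism of $\R^n$ centered at $v$ maps the first union onto the second. We may choose it to be the identity on the rays where $\rho=\rho'$, and beyond the radius $\rho'+\theta r(v)$ on the other rays. It then moves only points within distance $\theta r(v)$ of $C_e$, and so it fixes all the other tubes already present.

The resulting homeomorphisms for different blocks have disjoint supports, which shrink to the origin. Together they define a homeomorphism of $\R^n$ that maps the thickened trunk onto the whole domain.
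\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

We start by recalling the decomposition theorem of Jones \cite[Theorem 2]{Jones90}; see also \cite[Theorem 1.3]{Krandel}. A planar domain is called an $M$-Lipschitz disk if, after a translation and a dilation, it equals $\{r\omega:\omega\in\mathbb S^1,\ 0\le r<\varrho(\omega)\}$ for an $M$-Lipschitz function $\varrho\colon\mathbb S^1\to[(1+M)^{-1},1]$. Such a domain is mapped onto a square by a radial bi-Lipschitz homeomorphism of $\R^2$ whose constant depends only on $M$.

\begin{theorem}\label{thm:Jones}
There is an absolute constant $M$ with the following property. Every bounded simply connected domain $U\subset\R^2$ with $\HH^1(\partial U)<\infty$ is, after the removal of a rectifiable curve, a disjoint union of $M$-Lipschitz disks $D_j$ with $\sum_j\HH^1(\partial D_j)\le M\HH^1(\partial U)$.
\end{theorem}

The next lemma records a consequence of the extension property that is evidently preserved by bi-Lipschitz maps.

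\begin{lemma}\label{lem:diam}
Let $\Omega\subset\R^2$ be a $BV$-extension domain with constant $C_0\ge1$. If $S\subset\Omega$ is open and connected and $\diam S\le1/C_0$, then $\diam S\le C_0\HH^1(\partial S\cap\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $\HH^1(\partial S\cap\Omega)<\infty$. Then $\|D\chi_S\|(\Omega)\le\HH^1(\partial S\cap\Omega)$. Let $v$ be the extension of $\chi_S$. In any fixed direction, on almost every line that meets $S$ the function $v$ is integrable and equals $1$ on an interval, so its variation on that line is at least $2$. The orthogonal projections of $S$ are intervals, and the supremum of their lengths is $\diam S$. Hence
\[
2\diam S\le\|Dv\|(\R^2)\le C_0\big((\diam S)^2+\HH^1(\partial S\cap\Omega)\big),
\]
and the first term on the right can be absorbed.
\end{proof}

Let $D=(0,1)^2$ and $A\ge1$. We fix a Whitney decomposition $\mathcal W$ of $D$ into closed dyadic squares $q$ with disjoint interiors, whose side lengths satisfy
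\begin{equation}\label{eq:whitney}
\frac{\dist(x,\partial D)}{C(A)}\le\ell(q)\le\frac{\dist(x,\partial D)}{2A}\qquad\text{for all }x\in q.
\end{equation}
For a simple arc $\gamma$ and $x,y\in\gamma$, let $\gamma[x,y]$ be the subarc between $x$ and $y$. The arc has \emph{$K$-bounded turning} if $\diam\gamma[x,y]\le K|x-y|$ for all $x,y\in\gamma$.

\begin{lemma}\label{lem:carleson}
Let $\gamma\subset\overline D$ be an arc with $K$-bounded turning. Then for $z\in\partial D$ and $r>0$,
\[
\sum\big\{\ell(q):q\in\mathcal W,\ q\cap\gamma\ne\emptyset,\ q\cap B(z,r)\ne\emptyset\big\}\le C(A,K)\,r.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is an integer. The squares in the sum lie in $B(z,2r)$. For each of them choose a point $z_q=(\xi_q,h_q)\in q\cap\gamma$. By symmetry it suffices to consider the squares with $h_q=\dist(z_q,\partial D)$. Put $\epsilon:=1/(5K)$ and $\Lambda:=K+1$. We claim that there is an interval $I_q\subset[\xi_q-\Lambda h_q,\xi_q+\Lambda h_q]$ of length $\epsilon h_q$ such that
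\begin{equation}\label{eq:gap}
\gamma\cap\big(I_q\times[0,\epsilon h_q]\big)=\emptyset.
\end{equation}

Suppose not. Divide $[\xi_q-\Lambda h_q,\xi_q+\Lambda h_q]$ into consecutive intervals of length $\epsilon h_q$. Above them we find points $w_1,\dots,w_m\in\gamma$ of height at most $\epsilon h_q$. Since $|w_i-w_{i+1}|\le3\epsilon h_q$, all the arcs $\gamma[w_i,w_{i+1}]$ stay at height at most $(1+3K)\epsilon h_q<h_q$. They cover $\gamma[w_1,w_m]$, so $z_q\notin\gamma[w_1,w_m]$. On the other hand, $\gamma[w_1,w_m]$ contains a point $w$ with first coordinate $\xi_q$. The arc $\gamma[z_q,w]$ must pass through $w_1$ or $w_m$, whence
\[
\diam\gamma[z_q,w]\ge(\Lambda-\epsilon)h_q>Kh_q\ge K|z_q-w|.
\]
This contradiction proves the claim.

Suppose that the middle thirds of $I_q$ and $I_{q'}$ meet. If we had $h_{q'}<\epsilon h_q/(3\Lambda)$, then $z_{q'}$ would violate \eqref{eq:gap}. By symmetry, $h_q$ and $h_{q'}$ are comparable, and $|z_q-z_{q'}|\le C(K)h_q$. Given $q$, only boundedly many Whitney squares $q'$ have these properties. So the middle thirds have bounded overlap. They all lie in an interval of length $C(K)r$, and the lemma follows.
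\end{proof}

The following separation lemma is the main step of the proof.

\begin{lemma}\label{lem:square}
Let $O\subset\R^2$ be open, let $D$ be an open square, and let $A\ge1$. Suppose that
\begin{equation}\label{eq:diam}
\diam S\le A\HH^1(\partial S\cap O)\qquad\text{for all connected open }S\subset O\cap D.
\end{equation}
Suppose also that $O\cap D$ is the disjoint union of two sets $O_1$ and $O_2$ with
\begin{equation}\label{eq:sep}
A|x-y|\ge\max\{\dist(x,\partial D),\dist(y,\partial D)\}\qquad\text{for all }x\in O_1,\ y\in O_2.
\end{equation}
Then there is a set $E\subset D$ such that $E\cap O=O_1$ up to a null set and $P(E)\le C(A)\HH^1(\partial D)$.
\end{lemma}

\begin{proof}
The hypotheses pass to smaller concentric squares, in which the two sets are at positive distance from each other. By compactness and lower semicontinuity of the perimeter, we may therefore assume that $\dist(O_1,O_2)>0$. We normalize $D=(0,1)^2$. In this proof $C$ depends only on $A$.

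Call the connected components of $O\cap D$ \emph{pieces}. Each piece lies in $O_1$ or in $O_2$, and we call two pieces \emph{opposite} if they lie in different ones. By \eqref{eq:diam}, the boundary of every piece meets $\partial D$. Moreover, for every convex open $V\subset D$,
\begin{equation}\label{eq:sumdiam}
\sum\{\diam S:S\text{ is a component of }O\cap V\}\le A\HH^1(\partial V).
\end{equation}
Indeed, the sets $\partial S\cap O$ lie in $\partial V$. They are pairwise disjoint, because a disk contained in $O$ has connected intersection with $V$.

\medskip
\emph{Step 1: two opposite pieces $Z,Z'$ are separated in $D$ by a polygonal crosscut $\gamma$ with $C$-bounded turning.}

Divide $\overline D$ into a grid of closed squares of side length $\eta<\dist(O_1,O_2)/2$. Call two squares neighbors if they share a side. The families $\mathcal Z$ and $\mathcal Z'$ of the squares meeting $Z$ and $Z'$, respectively, are disjoint, and each is connected for this relation. The \emph{cut} of a family $\mathcal E$ of squares is the set of sides shared by a square in $\mathcal E$ and a square outside $\mathcal E$. Among all $\mathcal E$ with $\mathcal Z\subset\mathcal E$ and $\mathcal E\cap\mathcal Z'=\emptyset$, choose one whose cut has the fewest sides, and let $\gamma$ be the union of these sides. Note that $\gamma$ misses $Z\cup Z'$.

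Both $\mathcal E$ and its complement are connected, since otherwise we could move a component to the other family and reduce the cut. By planar duality, $\gamma$ is either a simple closed curve in $D$, or a simple arc that meets $\partial D$ exactly at its two endpoints. The first alternative is impossible, because $\gamma$ separates $Z$ from $Z'$ and the boundaries of both meet $\partial D$.

Let $x\ne y$ be grid vertices on $\gamma$ and let $\rho:=\max\{|z-x|_\infty:z\in\gamma[x,y]\}$. We show that
\begin{equation}\label{eq:BT}
\rho\le(A+2)|x-y|.
\end{equation}
We may assume that $\rho\ge|x-y|_\infty+\eta$ and, by symmetry, that $\gamma[x,y]$ reaches the horizontal line at distance $\rho$ above $x$. Then $\gamma[x,y]$ rises to this line along a vertical side, follows it for $k\ge1$ sides, and descends along another vertical side.

Consider the $k$ squares directly below these $k$ horizontal sides. They all belong to $\mathcal E$ or all belong to its complement. Moving them to the other family would remove $k+2$ sides from the cut and add at most $k$. By minimality this move is not allowed, so one of these squares contains a point $p\in Z\cup Z'$ in its interior. We have $|p-x|\ge\rho-\eta$.

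Let $\lambda$ be the closed curve formed by $\gamma[x,y]$ and the segment $[y,x]$. The upward vertical ray from $p$ crosses $\lambda$ exactly once, so $\lambda$ has nonzero winding number around $p$. Let $S$ be the component of $(Z\cup Z')\setminus[x,y]$ that contains $p$. It misses $\lambda$, so the winding number is nonzero throughout $S$. Near a point of $\partial D\setminus[x,y]$ the winding number vanishes, so such a point is not in $\partial S$. A point of $(O\cap D)\setminus[x,y]$ is not in $\partial S$ either, because $S$ is a component of this open set. Thus $\partial S\cap O\subset[x,y]$. By \eqref{eq:diam}, $\partial S$ meets $[x,y]$ and $\diam S\le A|x-y|$. Hence
\[
\rho-\eta\le|p-x|\le(A+1)|x-y|,
\]
which gives \eqref{eq:BT} since $\eta\le|x-y|$. Two arbitrary points of $\gamma$ either lie on the same side or on consecutive sides, or are at distance at least $\eta$. So \eqref{eq:BT} implies that $\gamma$ has $C$-bounded turning.

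\medskip
\emph{Step 2: for every piece $Z$ there is a set $E_Z$ with $Z\subset E_Z\subset D$ and $P(E_Z)\le C\diam Z$ which misses every opposite piece $Z'$ with $\diam Z'\ge\diam Z$.}

Let $d:=\diam Z$, choose $z\in\partial Z\cap\partial D$, and put $V:=D\cap B(z,2d)$. Let $Z'$ be an opposite piece of diameter at least $d$ that meets $V$. Then $Z'$ contains a component of $O\cap D\cap B(z,3d)$ of diameter at least $d$. By \eqref{eq:sumdiam}, there are at most $6\pi A$ such pieces $Z'$.

For each of them, take the crosscut $\gamma$ from Step 1. Let $G$ be the component of $D\setminus\gamma$ containing $Z$, and let $\mathcal W_\gamma$ be the family of Whitney squares that meet $\gamma$. Define
\[
E_{Z,Z'}:=\Big(G\setminus\bigcup_{q\in\mathcal W_\gamma}q\Big)\cup\bigcup\{q\in\mathcal W_\gamma:q\cap Z\ne\emptyset\}.
\]
This set contains $Z$. It misses $Z'$, because by \eqref{eq:whitney} and \eqref{eq:sep} no Whitney square meets both $O_1$ and $O_2$. Its boundary in $D$ is covered by the boundaries of the squares in $\mathcal W_\gamma$, so Lemma \ref{lem:carleson} gives $\HH^1(\partial E_{Z,Z'}\cap V)\le Cd$. The set $E_Z:=V\cap\bigcap_{Z'}E_{Z,Z'}$ therefore satisfies $P(E_Z)\le\HH^1(\partial E_Z)\le Cd$, and has the required properties.

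\medskip
\emph{Step 3: conclusion.} By \eqref{eq:sumdiam} with $V=D$, we can list the pieces as $Z_1,Z_2,\dots$ with nonincreasing diameters. Put $E_0:=\emptyset$ and
\[
E_m:=\begin{cases}E_{m-1}\cup E_{Z_m},&\text{if }Z_m\subset O_1,\\ E_{m-1}\setminus E_{Z_m},&\text{if }Z_m\subset O_2.\end{cases}
\]
By Step 2 and induction, $E_m$ contains those of $Z_1,\dots,Z_m$ that lie in $O_1$ and misses the others. Also,
\[
P(E_m)\le\sum_{i\le m}P(E_{Z_i})\le C\sum_i\diam Z_i\le C\HH^1(\partial D).
\]
We take $E$ to be the last of the sets $E_m$ if there are finitely many pieces, and the $L^1$-limit of a subsequence otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $C_0\ge1$ be the extension constant of $\Omega$. Now $C$ denotes constants depending only on $C_0$ and $L$. By Kirszbraun's theorem, $f$ extends to an $L$-Lipschitz map $F\colon\R^2\to\R^2$, which need not be injective. By Lemma \ref{lem:diam},
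\begin{equation}\label{eq:diam'}
\diam S\le L^2C_0\HH^1(\partial S\cap\Omega')
\end{equation}
for all connected open $S\subset\Omega'$ with $\diam S\le1/(LC_0)$. Put $r_1:=1/(4L^2C_0)$.

We claim that for every smooth Jordan domain $J\subset\R^2$ with $\diam J\le r_1$ there is a set $J'\subset\R^2$ such that
\begin{equation}\label{eq:transport}
\chi_{J'}=\chi_J\circ f^{-1}\ \text{ a.e. in }\Omega'\qquad\text{and}\qquad\|\chi_{J'}\|_{BV(\R^2)}\le C\HH^1(\partial J).
\end{equation}

Let $\Delta$ be an open disk of radius $2L\diam J$ centered at a point of $F(\partial J)$. It contains $F(\overline J)$, and $\diam\Delta\le1/(LC_0)$. Let $\Gamma$ be the union of $F(\partial J)$, $\partial\Delta$ and a radius of $\Delta$. This is a continuum with $\HH^1(\Gamma)\le C\HH^1(\partial J)$, so the components $U$ of $\Delta\setminus\Gamma$ are simply connected. A continuum of finite length is locally connected, and hence every point of $\partial U$ is accessible from $U$. As the graph $K_{3,3}$ is not planar, any three components have at most two common boundary points. It follows that $\sum_U\HH^1(\partial U)\le2\HH^1(\Gamma)$. Theorem \ref{thm:Jones} now provides disjoint $M$-Lipschitz disks $D_j\subset\Delta\setminus\Gamma$ that cover almost all of $\Delta$ and satisfy
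\begin{equation}\label{eq:disks}
\sum_j\HH^1(\partial D_j)\le C\HH^1(\partial J).
\end{equation}

Since $D_j$ misses $F(\partial J)$, the set $\Omega'\cap D_j$ is the disjoint union of
\[
O_1:=f(\Omega\cap J)\cap D_j\qquad\text{and}\qquad O_2:=f(\Omega\setminus\overline J)\cap D_j.
\]
If $f(x)\in O_1$ and $f(y)\in O_2$, then the segment $[x,y]$ contains a point $w\in\partial J$. As $F(w)\notin D_j$,
\[
\dist(f(x),\partial D_j)\le|F(x)-F(w)|\le L|x-y|\le L^2|f(x)-f(y)|,
\]
and the same bound holds for $\dist(f(y),\partial D_j)$. Together with \eqref{eq:diam'}, this shows that \eqref{eq:diam} and \eqref{eq:sep} hold with $O=\Omega'$ and $D=D_j$. Both conditions are preserved, up to an absolute factor in $A$, by the bi-Lipschitz homeomorphism of $\R^2$ that maps $D_j$ onto a square. Lemma \ref{lem:square} thus gives sets $E_j\subset D_j$ with $E_j\cap\Omega'=f(\Omega\cap J)\cap D_j$ up to null sets and $P(E_j)\le C\HH^1(\partial D_j)$. By \eqref{eq:disks} and $|\Delta|\le C\HH^1(\partial J)$, the set $J':=\bigcup_jE_j$ satisfies \eqref{eq:transport}.

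Now let $u\in BV(\Omega')$. Extend $u\circ f$ to $v\in BV(\R^2)$ with $\|v\|_{BV(\R^2)}\le C\|u\|_{BV(\Omega')}$. Using a partition of unity, write $v=\sum_iv_i$, where the support of each $v_i$ has diameter at most $r_1/2$ and
\[
\sum_i\|Dv_i\|(\R^2)\le C\|v\|_{BV(\R^2)}.
\]
Each $v_i$ is an $L^1$-limit of finite sums $\sum_k\alpha_k\chi_{J_k}$, where the $J_k$ are smooth Jordan domains of diameter at most $r_1$ and
\[
\sum_k|\alpha_k|\HH^1(\partial J_k)\le\|Dv_i\|(\R^2).
\]
To see this, mollify $v_i$. By Sard's theorem and the coarea formula, the positive and negative parts of the mollification can be approximated by step functions built from regular superlevel sets, without increasing the total variation. The characteristic function of such a set is almost everywhere a signed sum of the characteristic functions of the interiors of its finitely many boundary curves.

By \eqref{eq:transport}, the corresponding sums $\sum_k\alpha_k\chi_{J_k'}$ have $BV$-norm at most $C\|Dv_i\|(\R^2)$ and converge to $v_i\circ f^{-1}$ in $L^1(\Omega')$. A subsequence converges in $L^1_{\mathrm{loc}}(\R^2)$ to an extension $w_i$ of $v_i\circ f^{-1}$ with the same norm bound. Then $\sum_iw_i$ extends $u$, and its $BV$-norm is at most $C\|u\|_{BV(\Omega')}$.
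\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

We need the measure density condition. It is well known for extension domains, see \cite{HKT,GBR21}, and we include the short standard proof to make clear that boundedness plays no role.

\begin{lemma}\label{lem:measure}
Let $\Omega\subset\R^n$, $n\ge2$, be a $BV$-extension domain. Then there are $c,r_0>0$ such that $|\Omega\cap B(x,r)|\ge cr^n$ for all $x\in\Omega$ and $0<r\le r_0$. In particular, $|\partial\Omega|=0$.
\end{lemma}

\begin{proof}
Let $m(r):=|\Omega\cap B(x,r)|>0$. The Sobolev inequality for the extension of $\chi_{\Omega\cap B(x,r)}$ gives $m(r)^{(n-1)/n}\le C(m(r)+m'(r))$ for almost every $r$. For small $r$ the term $Cm(r)$ can be absorbed. Then $(m^{1/n})'$ is bounded below by a positive constant, and the first claim follows by integration. It shows that $\partial\Omega$ has no Lebesgue density points, so $|\partial\Omega|=0$.
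\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Suppose that $\Omega$ is a $W^{1,1}$-extension domain. The density condition follows from the density of $C_0^\infty(\R^n)$ in $W^{1,1}(\R^n)$. Given $u\in BV(\Omega)$, take smooth functions $u_k\to u$ in $L^1(\Omega)$ with $\|u_k\|_{W^{1,1}(\Omega)}\to\|u\|_{BV(\Omega)}$. As in \cite{KMS}, a subsequence of their extensions converges in $L^1_{\mathrm{loc}}(\R^n)$ to a $BV$-extension of $u$ with controlled norm.

Conversely, suppose that $\Omega$ is a $BV$-extension domain satisfying the density condition. Every element of $W^{1,1}(\Omega)$ is the sum of a series of restrictions of compactly supported Lipschitz functions whose $W^{1,1}(\Omega)$-norms add up to at most twice its norm. So it suffices to consider a compactly supported Lipschitz function $u$ on $\R^n$ with $u|_\Omega\not\equiv0$, and to find an extension of $u|_\Omega$ whose $W^{1,1}(\R^n)$-norm is at most $C\|u\|_{W^{1,1}(\Omega)}$. Here $C$ depends only on $\Omega$.

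Let $v\in BV(\R^n)$ extend $u|_\Omega$ with $\|v\|_{BV(\R^n)}\le C\|u\|_{W^{1,1}(\Omega)}$. The function $w:=v-u$ vanishes on $\Omega$. Write $N_s:=\{x:\dist(x,\Omega)<s\}$. For small $\epsilon>0$, cover $N_{2\epsilon}$ by balls of radius $3\epsilon$ that are centered in $\Omega$ and have bounded overlap. By Lemma \ref{lem:measure}, $w$ vanishes on a fixed proportion of each ball. Hence the Poincar\'e inequality gives
\[
\frac1\epsilon\int_{N_{2\epsilon}}|w|\,dx\le C\|Dw\|(N_{3\epsilon})\le C\big(\|Dv\|(\R^n)+\|\nabla u\|_{L^1(N_{3\epsilon})}\big).
\]
Let $\eta\colon\R^n\to[0,1]$ be an $\epsilon^{-1}$-Lipschitz function with $\eta=0$ on $N_\epsilon$ and $\eta=1$ outside $N_{2\epsilon}$. The function $u+\eta w=\eta v+(1-\eta)u$ has derivative $\eta\,Dv+(1-\eta)\nabla u+w\nabla\eta$. Therefore
\[
\|u+\eta w\|_{BV(\R^n)}\le C\big(\|v\|_{BV(\R^n)}+\|u\|_{W^{1,1}(N_{3\epsilon})}\big).
\]
Since $|\partial\Omega|=0$, we can fix $\epsilon$ so small that the right-hand side is at most $C\|u\|_{W^{1,1}(\Omega)}$.

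Let $\varphi_s$ be a standard mollifier supported in $B(0,s)$, where $s<\epsilon$. Then
\[
\tilde u:=u+(\eta w)*\varphi_s=(u+\eta w)*\varphi_s+(u-u*\varphi_s)
\]
belongs to $W^{1,1}(\R^n)$ and equals $u$ on $\Omega$. The first term on the right has $W^{1,1}$-norm at most $\|u+\eta w\|_{BV(\R^n)}$, and the second tends to zero in $W^{1,1}(\R^n)$ as $s\to0$. For small $s$, the function $\tilde u$ is the required extension.
\end{proof}

\end{document}
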